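\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,hyperref,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Zeros, graph limits and approximation:\\ a dichotomy for edge-coloring models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We relate the zeros near a single edge-coloring model to the behaviour of its partition function on bounded degree graphs. Let $h$ be a positive model, or more generally a balanced one. If some complex neighbourhood of $h$ contains no zeros, then the normalised partition function of every model near $h$ is continuous in the Benjamini--Schramm topology and can be approximated in linear time. No zero-free path to a trivial model is needed. Otherwise $h$ lies in the closure of an open set of models for which continuity fails and multiplicative approximation is \#P-hard. For these models even the normalised partition function has no polynomial time approximation scheme, unless the polynomial hierarchy collapses. The results hold for any number of colors and any degree bound $\Delta\geq3$, with the same model used at every vertex.

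\medskip
\noindent{\footnotesize Keywords: partition functions, complex zeros, Benjamini--Schramm convergence, Holant problems, hardness of approximation.}
\end{abstract}

\section{Introduction}
Regts \cite{R18} found a zero-free region around the all-ones edge-coloring model. Using the interpolation method of Barvinok \cite{B16} and work of Csikv\'ari and Frenkel \cite{CF16}, he deduced approximation algorithms and a graph limit theorem for the models in this region. Patel and Regts \cite{PR17} later made the algorithms run in polynomial time. This raises the question whether absence of zeros is the \emph{exact} condition for such conclusions; see \cite[Section 5.2]{PR22}.

There have been two obstacles to a general answer. First, interpolation needs a zero-free region that joins the given model to a trivial one. It says nothing if we only know that there are no zeros near the model itself. Secondly, hardness near zeros has been proved one model at a time, using an explicit recursion for that model.

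In this paper we remove both obstacles for the normalised partition function of a large class of models, which includes all positive edge- and vertex-coloring models.

\subsection{Partition functions of edge-coloring models}
Fix integers $k\geq2$ and $\Delta\geq3$, and let $\G_\Delta$ be the set of simple graphs with all degrees at most $\Delta$. An \emph{edge-coloring model} is a tuple $h=(h^1,\ldots,h^\Delta)$, where $h^d$ is a symmetric tensor in $(\C^k)^{\otimes d}$. We write $\HH$ for the vector space of these models and set $h^0=1$. The \emph{partition function} and the \emph{normalised partition function} of $G=(V,E)\in\G_\Delta$ are
\[
p(G)(h):=\sum_{\phi:E\to[k]}\ \prod_{v\in V}h^{\deg(v)}\big((\phi(e))_{e\ni v}\big),
\qquad
n(G)(h):=\frac{\ln|p(G)(h)|}{|V|}.
\]
The \emph{zero locus} $\ZZ\subset\HH$ is the closure of the set of $h$ with $p(G)(h)=0$ for some $G\in\G_\Delta$.

A sequence in $\G_\Delta$ is \emph{locally convergent} \cite{BS01} if the number of vertices tends to infinity and, for every $r$, the distribution of the ball of radius $r$ around a uniformly random vertex converges. A graph parameter is \emph{estimable} if it converges along every such sequence.

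\begin{df}
A model $h$ is \emph{balanced} if the following two conditions hold.
\begin{itemize}
\item[(B1)] There is a constant $K$ such that $K^{-1}|p(G)(h)|\leq|p(G-e)(h)|\leq K|p(G)(h)|$ for every $G\in\G_\Delta$ and every edge $e$ of $G$.
\item[(B2)] The matrix $h^2$ has an algebraically simple eigenvalue $\lambda$ that exceeds all other eigenvalues in modulus, and its eigenvector $c$ satisfies $\sum_ih^1_ic_i\neq0$.
\end{itemize}
\end{df}

\begin{ex}\label{ex:balanced}
In the following cases (B2) is a consequence of the Perron--Frobenius theorem.
\begin{itemize}
\item Every model with positive entries is balanced, and so is the model that counts matchings.
\item Let $a\in\R_{>0}^k$ and let $B$ be a symmetric nonnegative $k\times k$ matrix. The \emph{vertex-coloring model} $(a,B)$ has partition function
\[
p(G)(a,B):=\sum_{\phi:V\to[k]}\ \prod_{v\in V}a_{\phi(v)}\prod_{vw\in E}B_{\phi(v),\phi(w)}.
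\]
Write $B=X^TX$, where $X$ is a complex $k\times k$ matrix with columns $x_i$. Apart from the factors of isolated vertices, $p(G)(a,B)$ is the partition function of the edge-coloring model $h^d=\sum_ia_ix_i^{\otimes d}$ \cite{S07}.

Call $(a,B)$ \emph{permissive} if for any colors $i_1,\ldots,i_\Delta$ there is a color $j$ with $\prod_sB_{j,i_s}>0$. Then $h$ is balanced; for (B1), recolor one endpoint of $e$. This covers all positive $B$, the hard-core model at every positive fugacity, and proper colorings with more than $\Delta$ colors.
\end{itemize}
\end{ex}

Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $h_0$ be a balanced edge-coloring model.
\begin{itemize}
\item[(i)] Suppose that $h_0\notin\ZZ$, and let $h$ be any model in the connected component of $\HH\setminus\ZZ$ that contains $h_0$. Then $n(\cdot)(h)$ is estimable. For every $\eta>0$ there is a linear time algorithm that computes $n(G)(h)$ within an additive error $\eta$.
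\item[(ii)] Suppose that $h_0\in\ZZ$. Then $h_0$ lies in the closure of an open set $\mathcal W\subset\HH$ such that $n(\cdot)(h)$ is not estimable for any $h\in\mathcal W$. For every $h\in\mathcal W$ with entries in $\Q[i]$, approximating $|p(G)(h)|$ within a factor $2$ is \#P-hard. Moreover, for each such $h$ there is an $\eta>0$ such that $n(G)(h)$ cannot be computed within $\eta$ in polynomial time, unless $\mathrm{NP}=\mathrm{P}^{\#\mathrm{P}}$.
\end{itemize}
\end{theorem}

The hardness statements hold under the promise that $p(G)(h)\neq0$. In particular, if $\mathrm{NP}\neq\mathrm{coNP}$, then three properties of a balanced model are equivalent: it has a zero-free neighbourhood, it has a neighbourhood on which $n$ is estimable, and it has a neighbourhood on which $n$ can be approximated to any fixed accuracy in polynomial time.

\begin{rem}
The algorithm in (i) gives an additive $\eta|V|$-approximation to $\ln|p(G)(h)|$, the second of the two guarantees considered in \cite{R18}. We do not obtain a multiplicative approximation scheme. Also, (ii) concerns complex models near $h_0$ and cannot be expected to hold at $h_0$ itself. For instance, the zero-field ferromagnetic Ising model lies in $\ZZ$ at low temperature, but it has a randomised approximation scheme \cite{JS93}.
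\end{rem}

\subsection{Sparse graph limits}
Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL13} proved estimability for vertex-coloring models whose matrix is close to the all-ones matrix. Zero-free regions were used for the same purpose in \cite{AH15,CF16,R18}, and Montanari and Ren \cite{MR26} recently treated Ising models under a spectral condition. Decay of correlations has been derived from zero-free regions by Gamarnik \cite{G20} and Regts \cite{R23}; see \cite{PRR26,SS26} for results in the opposite direction. These applications of zero-freeness expand the partition function around a trivial point and then continue analytically to the point of interest.

In Section \ref{sec:limits} we prove Theorem \ref{thm:main}(i) for general holomorphic families of models. For vertex-coloring models this gives the following.

\begin{theorem}\label{thm:vertex}
Let $(a,B)$ be permissive. Suppose that $p(G)(a',B')\neq0$ for all $G\in\G_\Delta$ and all $(a',B')$ in some complex neighbourhood of $(a,B)$. Then $|V(G)|^{-1}\ln p(G)(a,B)$ is estimable.
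\end{theorem}

Our proof replaces the path of models by a path of graphs, obtained by cutting edges at random. At a nearby complex model, repeated subdivision makes an edge spiral towards a cut edge. A convexity argument fills in this spiral and gives a zero-free disc around each cut edge. We then use the three circles theorem to carry information along the random cutting process.

\subsection{Computing partition functions}
\noindent{\bf Earlier work} De Boer, Buys, Guerini, Peters and Regts \cite{BBGPR21}, building on Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite{BGGS20}, proved that every zero of the independence polynomial on $\G_\Delta$ is a limit of parameters at which approximation is \#P-hard. Related results are known for the matching polynomial \cite{BGGS21} and the Ising model \cite{BGPR20,GGH21}. The lack of a general theory is noted in \cite{BGPR20}.

\medskip
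\noindent{\bf Our contribution} We show that zeros near a balanced model force nearby models to be \emph{universal}. Roughly, this means that their gadgets approximate every matrix with exponential precision. The argument works for all $k$ and does not depend on a model-specific recursion. Universality gives \#P-hardness by the scheme of \cite{GJ14,BGGS20}. It also gives hardness at the scale $\eta|V|$, which makes the two parts of Theorem \ref{thm:main} complementary.

\subsection{Organisation of the paper}
Section \ref{sec:prel} contains notation and two facts from complex analysis. We prove Theorem \ref{thm:main}(i) and Theorem \ref{thm:vertex} in Section \ref{sec:limits}. We prove Theorem \ref{thm:main}(ii) in Sections \ref{sec:zeros} and \ref{sec:hard}, which do not depend on Section \ref{sec:limits}. Section \ref{sec:remarks} lists some questions.

\section{Preliminaries}\label{sec:prel}
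\subsection{Notation and definitions}
We use the bilinear form $(x,y)=\sum_ix_iy_i$ and the Euclidean norm $\|\cdot\|$. For a model $h$ we write
\[
u:=h^1,\qquad M:=h^2,\qquad T:=h^3.
\]
Contracting $T$ with a vector $x$ gives a symmetric matrix $T(x)$. Since $M$ is symmetric, an eigenvector for a simple eigenvalue is not isotropic, so in (B2) we may assume that $(c,c)=1$. Condition (B2) is open, $\lambda$ and $c$ are locally holomorphic functions of $h$, and
\begin{equation}\label{eq:tail}
\lambda^{-j}M^ju\to(u,c)\,c\qquad\text{as }j\to\infty.
\end{equation}
If $h$ is balanced, then $p(G)(h)\neq0$ for all $G\in\G_\Delta$ by (B1). Hence, by \eqref{eq:tail}, the path $P_j$ on $j$ vertices satisfies
\begin{equation}\label{eq:path}
|p(P_j)(h)|=\Theta(|\lambda|^j).
\end{equation}

An \emph{$r$-fragment} is a simple graph with $r$ ordered half-edges attached to its vertices, such that all degrees, counting half-edges, are at most $\Delta$. Summing over the colors of the ordinary edges gives a tensor of order $r$. We speak of the \emph{vector} of a $1$-fragment and the \emph{matrix} of a $2$-fragment. Joining two half-edges corresponds to contraction.

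\subsection{Normal families}
We use Hurwitz's theorem in the following form: on a connected open set, a locally uniform limit of zero-free holomorphic functions is zero-free or identically zero. The next lemma is a version of the Dufresnoy--Green extension of Montel's theorem. It rests on two classical results, for which see \cite{L87,Z98}.
\begin{itemize}
\item (Zalcman, Brody) Suppose that a family of holomorphic maps from an open set $\Omega\subset\C^n$ to $\PP^{m-1}$ is not normal. Then there are members $F_\nu$, points $z_\nu\to z\in\Omega$ and vectors $\xi_\nu\to0$ such that $\zeta\mapsto F_\nu(z_\nu+\zeta\xi_\nu)$ converges to a nonconstant holomorphic map $\C\to\PP^{m-1}$.
\item (Borel) Zero-free entire functions, no two of which are proportional, are linearly independent.
\end{itemize}

\begin{lemma}\label{lem:montel}
Let $\Omega\subset\C^n$ be open and connected, and let $J=m^2+m$. Let $\ell_1,\ldots,\ell_J:\Omega\to\C^m$ be holomorphic, with any $m$ of them linearly independent at every point. Let $y_\nu:\Omega\to\C^m$ be holomorphic maps such that all functions $(y_\nu,\ell_j)$ are zero-free. Then for some $j$ a subsequence of $y_\nu/(y_\nu,\ell_j)$ converges locally uniformly.
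\end{lemma}
\begin{proof}
Suppose that the induced maps to $\PP^{m-1}$ do not form a normal family. Rescale as above and lift the limit to $g:\C\to\C^m\setminus\{0\}$. Each function $(g,\ell_j(z))$ is zero-free or identically zero, and fewer than $m$ of them are zero. By Borel's theorem the others fall into at most $m$ proportionality classes. Some class has at least $m$ members, so $g$ is constant in $\PP^{m-1}$, a contradiction.

Thus a subsequence converges to a map into $\PP^{m-1}$. For some $j$ this limit is not everywhere orthogonal to $\ell_j$. By Hurwitz's theorem it is then nowhere orthogonal to $\ell_j$.
\end{proof}

\begin{lemma}\label{lem:max}
Let $\Sigma$ be a proper analytic subset of a connected open set $\Omega$, and let $f_\nu$ be holomorphic on $\Omega$. If the $f_\nu$ are locally uniformly bounded on $\Omega\setminus\Sigma$, or tend to zero locally uniformly there, then the same is true on $\Omega$.
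\end{lemma}
\begin{proof}
Every point of $\Omega$ is the centre of a small complex disc whose boundary misses $\Sigma$. Apply the maximum principle to this disc and its nearby translates.
\end{proof}

\section{Absence of zeros and sparse graph limits}\label{sec:limits}
Let $U\subset\C^n$ be open and connected. Call a holomorphic family $h:U\to\HH$ \emph{nondegenerate} if, outside a proper analytic subset of $U$, the matrix $M(z)$ is invertible and diagonalisable with a fixed number $m+1$ of distinct eigenvalues, no two of which have a locally constant ratio.

\begin{theorem}\label{thm:family}
Let $h:U\to\HH$ be a nondegenerate family such that $p(G)(h(z))\neq0$ for all $G\in\G_\Delta$ and $z\in U$. If $h(z_0)$ is balanced for some $z_0\in U$, then $n(\cdot)(h(z))$ is estimable for every $z\in U$.
\end{theorem}

We give its consequences before the proof. The family of all models is nondegenerate, and so is the family parametrised by $(a,X)$ in Example \ref{ex:balanced}. This gives Theorem \ref{thm:vertex} and the estimability in Theorem \ref{thm:main}(i).

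The algorithm follows by a standard compactness argument, cf.\ \cite{E10}. For every $\eta>0$ there are $r$ and $\delta>0$ such that the values of $n(\cdot)(h)$ on two graphs differ by at most $\eta/2$ whenever their distributions of $r$-balls are $\delta$-close. Indeed, otherwise we could take a sequence of counterexamples, enlarge them by taking disjoint copies, pass to a subsequence and interleave. This would contradict estimability. So it suffices to count the $r$-balls of the input and consult a finite table.

\begin{ex}
Let $B$ have diagonal entries $w\in(0,1)$ and off-diagonal entries $1$, and let $a$ be the all-ones vector. This is the antiferromagnetic Potts model. Taking $X=B^{1/2}$ gives a nondegenerate family in the single variable $w$. On bipartite $\Delta$-regular graphs the normalised partition function is at least $\frac12\ln\lfloor k^2/4\rfloor$. On random $\Delta$-regular graphs the first moment bounds it by $\ln k+\frac\Delta2\ln(1-\frac{1-w}k)+o(1)$. So estimability fails if
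\[
\lfloor k^2/4\rfloor>k^2\Big(1-\frac{1-w}{k}\Big)^{\Delta}.
\]
By Theorem \ref{thm:family}, zeros accumulate at \emph{every} such $w$. Interpolation would only give an accumulation point somewhere in $[w,1]$.
\end{ex}

\subsection{Subdividing and cutting edges}
We now work under the assumptions of Theorem \ref{thm:family}. Constants never depend on the graph. Write $G^{e,j}$ for the graph obtained from $G$ by subdividing the edge $e$ with $j$ new vertices.

\begin{lemma}\label{lem:ratios}
There are a neighbourhood $U'$ of $z_0$ and a constant $K'$ such that for all $z\in U'$, $G\in\G_\Delta$, $e\in E(G)$ and $j\geq0$,
\[
\frac1{K'}\leq\left|\frac{p(G^{e,j})(h(z))}{\lambda(z)^j\,p(G)(h(z))}\right|\leq K'.
\]
\end{lemma}
\begin{proof}
Write $g_j(z)=p(G^{e,j})(h(z))$. The graph $G^{e,j}$ differs from the disjoint union of $G$ and $P_j$ in three edges. So the inequalities hold at $z_0$, by (B1) and \eqref{eq:path}.

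Let $\chi_z(t)$ be the monic polynomial whose roots are the $m+1$ distinct eigenvalues of $M(z)$. Its coefficients are locally bounded, so they extend holomorphically to $U$, and $\chi_z(M(z))=0$ everywhere. Let $\ell_j(z)\in\C^{m+1}$ be the coefficient vector of $t^j$ modulo $\chi_z$. Subdividing $j$ times inserts the matrix $M^j$ on $e$. Hence
\[
g_j=(g,\ell_j),\qquad\text{where }g:=(g_0,\ldots,g_m).
\]

Take a point where the roots $\lambda_i$ of $\chi_z$ are nonzero and have distinct moduli, and let $J=(m+1)(m+2)$. For large $s$, every maximal minor of the matrix $(\lambda_i^{sa})_{0\leq i\leq m,\,1\leq a\leq J}$ has a dominant term and is nonzero. So any $m+1$ of the vectors $\ell_s,\ell_{2s},\ldots,\ell_{Js}$ are independent outside a proper analytic subset $\Sigma$ of $U$.

Consider any sequence of pairs $(G,e)$. By Lemma \ref{lem:montel} there is a fixed $j$ such that $g/g_j$ converges on $U\setminus\Sigma$ along a subsequence. If $g_0/g_j$ tended to zero there, it would tend to zero at $z_0$ by Lemma \ref{lem:max}, contrary to the first paragraph. So its limit is zero-free, and $g/g_0$ converges on $U\setminus\Sigma$. Thus the maps $g/g_0$ are locally uniformly bounded on $U\setminus\Sigma$, and hence on $U$.

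Near $z_0$ the root $\lambda$ of $\chi_z$ is simple and dominant, so $\ell_j/\lambda^j$ is bounded uniformly in $j$. The functions $g_j/(\lambda^jg_0)$ are therefore uniformly bounded near $z_0$, and so they are equicontinuous. Their lower bound at $z_0$ then extends to a common neighbourhood.
\end{proof}

Fix $z\in U'$ such that
\[
M=\lambda\Big(cc^T+\sum_{i=1}^m\mu_i\Pi_i\Big),\qquad 1>|\mu_1|>\cdots>|\mu_m|>0,\qquad\mu_1,\ldots,\mu_m\notin\R,
\]
where the $\Pi_i$ are the remaining spectral projections of $M$. By nondegeneracy this holds on a nonempty open subset of $U'$.

For $y\in(\C^m)^E$, let $P(y)$ be the partition function of $G=(V,E)$ with the symmetric matrix $cc^T+\sum_iy_{e,i}\Pi_i$ inserted on each edge $e$. It is an affine function of each $y_e$. Put
\[
\mu^j:=(\mu_1^j,\ldots,\mu_m^j),\qquad Y:=\{\mu^j:j\geq0\}.
\]
Choosing $y_e=\mu^j$ subdivides $e$ $j$ times and divides by $\lambda^j$. Choosing $y_e=0$ cuts $e$ and puts the vector $c$ on both ends. The points $\mu^0,\ldots,\mu^m$ are affinely independent. So Lemma \ref{lem:ratios} gives a constant $C$ such that for all $y\in Y^E$,
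\begin{equation}\label{eq:gradient}
P(y)\neq0\quad\text{and}\quad\|\nabla_eP(y)\|\leq C|P(y)|\ \text{ for all }e\in E.
\end{equation}

The next lemma fills in the spiral $Y$. Its proof uses convexity after a fractional linear change of coordinates, as in the classical theorems of Laguerre and Grace. For $a\in\C^m$ put
\[
\omega_a(t):=\frac{t}{1+(a,t)}.
\]
Since $1/(1+(a,t))=1-(a,\omega_a(t))$, we have:
\begin{equation}\label{eq:affine}
\text{if $Q$ is affine, then $Q(t)/(1+(a,t))$ is an affine function of $\omega_a(t)$.}
\end{equation}

\begin{lemma}\label{lem:disc}
There is an $\eps>0$ such that \eqref{eq:gradient} holds whenever each $y_e$ lies in $Y$ or has norm at most $\eps$.
\end{lemma}
\begin{proof}
Let $b\in\C^m$ be nonzero. In $(b,\mu^j)$ the first term with $b_i\neq0$ dominates for large $j$. As $\mu_i\notin\R$, the real part of $(b,\mu^j)$ is negative for some $j$. So $0$ is an interior point of the convex hull of $Y$. Hence there are $J$ and $\rho>0$ such that the convex hull of any points $b_0,\ldots,b_J$ with $\|b_j-\mu^j\|\leq\rho$ contains the ball of radius $\rho$ around $0$.

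Let $D=\diag(\mu_1,\ldots,\mu_m)$. Fix $s$ so large that for all $\|a\|\leq C$ and $j\leq J$ the point
\[
D^{-s}\omega_a(\mu^{s+j})=\frac{\mu^j}{1+(a,\mu^{s+j})}
\]
is within $\rho$ of $\mu^j$. Then fix $\eps<1/C$ so small that $\|D^{-s}\omega_a(t)\|\leq\rho$ for $\|a\|\leq C$ and $\|t\|\leq\eps$. For such $a$ and $t$, the point $\omega_a(t)$ is a convex combination of $\omega_a(\mu^s),\ldots,\omega_a(\mu^{s+J})$.

We use induction on the number of edges $e$ with $y_e\notin Y$. Take one such edge, and regard $P$ as a function of the variable $t$ of this edge, with all others fixed. By induction \eqref{eq:gradient} holds for $t\in Y$. Letting $t=\mu^j\to0$ gives $\|\nabla_eP\|\leq C|P(0)|$, and $P(0)\neq0$ because $P$ is not identically zero. So $P(t)=P(0)(1+(a,t))$ with $\|a\|\leq C$. In particular $P(y_e)\neq0$. By \eqref{eq:affine}, for every edge $d$ the value of $\nabla_dP/P$ at $t=y_e$ is a convex combination of its values at points of $Y$. Its norm is thus at most $C$.
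\end{proof}

From now on we take $y_e=x_e\mu^0$ with $x_e\in\C$, and regard $P$ as a multi-affine polynomial in $x\in\C^E$. We identify a set $S\subseteq E$ with its incidence vector. Thus
\begin{equation}\label{eq:ends}
P(E)=p(G)(h),\qquad P(\emptyset)=\prod_{v\in V}h^{\deg(v)}(c,\ldots,c).
\end{equation}
Let $R_e$ be the quotient of $P|_{x_e=1}$ by $P|_{x_e=0}$. By Lemma \ref{lem:disc} there are constants $A\geq1$ and $0<\eps\leq1/(10A)$ such that, with $\Omega:=\{1\}\cup\{t\in\C:|t|\leq\eps\}$,
\begin{equation}\label{eq:bounds}
P\neq0,\qquad A^{-1}\leq|R_e|\leq A,\qquad|R_e-1|\leq A\qquad\text{on }\Omega^E.
\end{equation}

\subsection{A proof of Theorem \ref{thm:family}}
A \emph{$\tau$-random} subset contains each element independently with probability $\tau$. The next lemma says that a ratio which is small near a typical random set is also small at the empty set.

\begin{lemma}\label{lem:small}
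For every $\tau\in[0,1)$ there is a $\theta\in(0,1]$ with the following property. Let $F\subseteq E$, and fix the variables outside $F$ at values in $\Omega$. Let $g=Q/P$, where $Q$ is multi-affine and $|g|\leq1$ on $\Omega^F$. For $S\subseteq F$ put
\[
\nu(S):=\max\{|g(x)|:\ x_d=1\text{ for }d\in S,\ \ |x_d|\leq\eps/4\text{ for }d\in F\setminus S\}.
\]
If $S$ is a $\tau$-random subset of $F$, then $|g(\emptyset)|\leq(\E\,\nu(S))^\theta$.
\end{lemma}
\begin{proof}
Let $0\leq\delta\leq\eps/(40A)$. First consider one variable $x_d$, with the others fixed in $\Omega$. By \eqref{eq:affine}, $g$ is an affine function of $\omega(x_d)=x_d/(1+ax_d)$, where $a=R_d-1$. By \eqref{eq:bounds} we have $|\omega(1)|\leq A$ and $|a|\eps\leq1/10$. If $|t|\leq\eps/4$, then
\[
\left|\frac{\omega(t)-\delta\omega(1)}{1-\delta}\right|\leq\frac\eps3 .
\]
So this number equals $\omega(t')$ for some $|t'|\leq\eps/2$, and
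\[
g|_{x_d=t}=\delta\,g|_{x_d=1}+(1-\delta)\,g|_{x_d=t'}.
\]

Now fix $S\subseteq F$ and let $x$ attain $\nu(S)$. Apply this identity to the variables in $F\setminus S$ one after another. We obtain $g(x)=\E\,g(X)$ for a random point $X$ that equals $1$ on a set $S'$ and has entries of modulus at most $\eps/2$ elsewhere. The weight $\delta$ never depends on earlier choices, so $S'$ is the union of $S$ and a $\delta$-random subset of $F\setminus S$.

Multiply the entries of $X$ outside $S'$ by a complex number $\zeta$. The resulting value of $g$ is holomorphic in $\zeta$. It is bounded by $1$ for $|\zeta|\leq2$ and by $\nu(S')$ for $|\zeta|\leq1/2$. The three circles theorem gives $|g(X)|\leq\nu(S')^{1/2}$. By Jensen's inequality,
\[
\nu(S)\leq(\E\,\nu(S'))^{1/2}.
\]
Choose an integer $s$ and $\delta\leq\eps/(40A)$ with $(1-\delta)^s=1-\tau$. Iterating $s$ times from the empty set proves the lemma with $\theta=2^{-s}$.
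\end{proof}

For an edge $e$, let $E_j$ be the set of edges at distance $j$ from $e$ in the line graph, and put $E_{\leq r}=E_1\cup\cdots\cup E_r$.

\begin{lemma}\label{lem:local}
Let $\tau\in[0,1)$ and let $S$ be a $\tau$-random subset of $E\setminus\{e\}$. Then, uniformly in $G$ and $e$,
\[
\E\,|R_e(S)-R_e(S\cap E_{\leq r})|=O(r^{-\theta/2}).
\]
\end{lemma}
\begin{proof}
Let $f=R_e/A$, so that $|f|\leq1$ when all variables lie in $\Omega$. We look for a layer $E_j$ that has little effect on $f$.

Write $\Delta_df(S)=f(S\cup\{d\})-f(S\setminus\{d\})$. For $d\notin S$, \eqref{eq:affine} gives $\Delta_df(S)=\partial_df(S)/R_d$, where $R_d$ is evaluated at $S$ with $x_e=0$. Cauchy's estimate on the polydisc $\{|x_d|\leq\eps,\ d\notin S\}$ gives $\sum_{d\notin S}|\partial_df(S)|\leq1/\eps$. Hence
\[
\sum_{d\notin S}|\Delta_df(S)|\leq A/\eps .
\]
Let $b_j$ be the conditional expectation of $f(S)$ given $S\setminus E_j$. By the Efron--Stein inequality and the bound $|\Delta_df|\leq2$,
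\begin{equation}\label{eq:ES}
\sum_{j=1}^r\E|f(S)-b_j|^2\leq\sum_d\tau(1-\tau)\,\E|\Delta_df(S)|^2\leq2\,\E\sum_{d\notin S}|\Delta_df(S)|\leq\frac{2A}\eps .
\end{equation}

Next let $o_j(S)$ be the maximum of $|f(S+x)-f(S)|$ over vectors $x$ supported on $E_j\setminus S$ with entries of modulus at most $\eps/4$. Let $x^{(j)}$ attain it. The function $f(S+\sum_j\zeta_jx^{(j)})$ is bounded by $1$ for $|\zeta_j|\leq4$. Let $\alpha_{j,l}$ be its Taylor coefficient at the monomial $\zeta_j^l$. Parseval's identity gives $\sum_j\sum_{l\geq1}16^l|\alpha_{j,l}|^2\leq1$. As $o_j(S)=|\sum_{l\geq1}\alpha_{j,l}|$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:osc}
\sum_{j=1}^ro_j(S)^2\leq1 .
\end{equation}

Put $\nu_j=(|f(S)-b_j|+o_j(S))/2$. By \eqref{eq:ES} and \eqref{eq:osc}, $\sum_{j\leq r}\E\,\nu_j^2=O(1)$. Condition on $S\setminus E_j$ and apply Lemma \ref{lem:small} with $F=E_j$ and $g=(f-b_j)/2$. After taking expectations we find
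\[
\E|f(S\setminus E_j)-f(S)|\leq\E|f(S\setminus E_j)-b_j|+\E|b_j-f(S)|\leq2(\E\,\nu_j)^\theta+2\,\E\,\nu_j .
\]

All of this applies equally to the function $f'$ obtained from $f$ by setting the variables outside $E_{\leq r}$ to zero; write $\nu_j'$ for the corresponding quantities. There is a $j\leq r$ for which both $\E\,\nu_j$ and $\E\,\nu'_j$ are $O(r^{-1/2})$. Cutting all edges of $E_j$ separates $e$ from the edges beyond that layer, and the factor containing those edges cancels in $R_e$. So $f(S\setminus E_j)=f'(S\setminus E_j)$, and the triangle inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:family}]
First let $z$ be as fixed above, and let $S_\tau$ be a $\tau$-random subset of $E$. Differentiating $\E\ln|P(S_\tau)|$ with respect to $\tau$ and using \eqref{eq:ends}, we get
\[
\ln|p(G)(h(z))|=\sum_{v\in V}\ln|h^{\deg(v)}(c,\ldots,c)|+\sum_{e\in E}\int_0^1\E\ln|R_e(S_\tau)|\,d\tau .
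\]
By \eqref{eq:bounds} the integrands are bounded by $\ln A$, and $\ln|\cdot|$ is Lipschitz on the range of $R_e$. Replace $S_\tau$ by $S_\tau\cap E_{\leq r}$ in the integral belonging to $e$. By Lemma \ref{lem:local} and dominated convergence, the error tends to zero as $r\to\infty$, uniformly in $G$ and $e$. The new integral depends only on a neighbourhood of $e$ of bounded radius. So $n(\cdot)(h(z))$ is a uniform limit of linear combinations of ball frequencies, and is therefore estimable.

Now let $(G_\nu)$ be locally convergent. The functions $z\mapsto n(G_\nu)(h(z))$ are pluriharmonic on $U$ and locally uniformly bounded above. We have shown that they converge on a nonempty open subset. By Harnack's inequality they are locally uniformly bounded, and by the identity theorem all their subsequential limits agree. Hence they converge on all of $U$.
\end{proof}

\section{Presence of zeros and universal models}\label{sec:zeros}
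Identify $z\in\C^{k-1}$ with the point $[1:z]$ of $\PP^{k-1}$, and let $D_r$ be the open ball of radius $r$ around $0$ in $\C^{k-1}$. Invertible matrices act on $\PP^{k-1}$.

\begin{df}
A model $h$ is \emph{universal} if it has the following properties.
\begin{itemize}
\item[(U1)] There are finitely many $2$-fragments with invertible matrices $F_a$ and $F'_b$ as follows. Each $F_a$ maps $\overline{D_4}$ into $D_4$ with derivative of norm less than $2/3$. The sets $F_aD_1$ cover $\overline{D_1}$, and the sets $F'_bD_1$ cover $\PP^{k-1}$. Moreover, some $1$-fragment has its vector in $D_1$.
\item[(U2)] For some $s$ there is an $(s+2)$-fragment such that contracting $s$ of its half-edges with vectors gives a map $(\C^k)^s\to\C^{k\times k}$ whose derivative is surjective at some point.
\item[(U3)] The restriction of $T$ to the first two coordinates is a binary cubic form with nonzero discriminant.
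\end{itemize}
\end{df}

For fixed fragments these conditions are open, so the set $\mathcal W$ of universal models is open. We also use the definition for a model together with some extra symmetric matrices, which fragments may use at vertices of degree two. Universality is then open in the model and the extra matrices jointly.

\begin{theorem}\label{thm:universal}
Every balanced model in $\ZZ$ lies in the closure of $\mathcal W$.
\end{theorem}

We first give a criterion for universality. We then show that zeros produce poles of normalised fragment vectors, and that a pole lets us meet the criterion.

\subsection{A criterion for universality}
Suppose that $M$ has distinct nonzero eigenvalues. Choose eigenvectors $e_1,\ldots,e_k$ with $(e_i,e_l)=\delta_{il}$, and write $t_{abc}=T(e_a,e_b,e_c)$. Consider the following conditions.
\begin{itemize}
\item[(G1)] $T(e_1)$ is invertible, the vectors $T(e_1)^{\pm1}e_1$ have no zero coordinate in the basis $(e_i)$, and $(e_1,T(e_1)^2e_1)\neq0$.
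\item[(G2)] $t_{111}t_{1il}\neq t_{11i}t_{11l}$ for all $i,l\geq2$.
\item[(G3)] Any $k$ of the vectors $w_j:=M^jT(e_1)e_1$, $1\leq j\leq k^2+k$, are linearly independent.
\end{itemize}
Each of these conditions holds generically, and so does (U3). We fix an algebraic hypersurface $\Sigma\subset\HH$ outside which $M$ has distinct nonzero eigenvalues, (U3) holds, and (G1)--(G3) hold for every ordering of the eigenvectors.

When (B2) holds, we take $e_1=c$ and write the eigenvalues as $\lambda\mu_i$, with $1=\mu_1>|\mu_2|\geq\cdots\geq|\mu_k|$. Call $h$ \emph{generic} if it lies outside $\Sigma$ and satisfies (B2), if $\mu_2\notin\R$, and if $\ln|\mu_2|,\ldots,\ln|\mu_k|$ are linearly independent over $\Q$.

\begin{lemma}\label{lem:criterion}
Let $h$ be generic. Put $W_0=e_1e_2^T+e_2e_1^T$ and $W_1=W_0+e_1e_1^T$. Then $h$ together with $W_0$ and $W_1$ is universal.
\end{lemma}
\begin{proof}
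Call a tensor \emph{available} if it is a limit of scalar multiples of fragment tensors. Contracting available tensors along a tree gives an available tensor. By \eqref{eq:tail}, $e_1$ is available, and so is $e_2=W_0e_1$.

Up to scalars, $W_1W_0$ and $W_0MW_0$ act on the vectors $ze_1+e_2$ by $z\mapsto z+1$ and $z\mapsto\mu_2z$. So $ze_1+e_2$ is available whenever $z$ is a polynomial in $\mu_2$ with nonnegative integer coefficients. These numbers are dense in $\C$. Indeed, the powers of $\mu_2$ positively span $\C$, so these numbers come within a bounded distance of every point, and we may multiply them by any power of $\mu_2$. Thus the whole plane $L=\operatorname{span}(e_1,e_2)$ is available.

Let $\Gamma$ be the semigroup generated by $M$, $T(e_1)$ and the nonzero scalars. Its Zariski closure in $\mathrm{GL}_k$ is a group. This group contains all matrices that are diagonal in the basis $(e_i)$, since $\mu_2,\ldots,\mu_k$ are multiplicatively independent. Its Lie algebra is therefore spanned by matrix units. The Lie algebra contains $T(e_1)e_1e_1^TT(e_1)^{-1}$, which has no zero entry by (G1). So $\Gamma$ is Zariski dense in $\mathrm{GL}_k$.

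The matrix $X=T(e_2)T(e_1)^{-1}$ is not scalar, by (G2). Hence its conjugates and the identity span $\C^{k\times k}$. For $g_1,\ldots,g_s\in\Gamma$ consider
\[
\Psi(y_1,\ldots,y_s):=T(y_1)g_1\cdots T(y_s)g_s .
\]
At $y_1=\cdots=y_s=e_1$, differentiate with respect to $y_a$ and multiply on the right by $\Psi^{-1}$. In the direction $e_1$ we get the identity. In the direction $e_2$ we get $\gamma_aX\gamma_a^{-1}$, where $\gamma_a=T(e_1)g_1\cdots T(e_1)g_{a-1}$. By Zariski density we can choose the $g_a$ successively so that these matrices span $\C^{k\times k}$. This proves (U2), even with all $y_a$ restricted to $L$.

It follows that $\Psi(L^s)$ contains a nonempty Zariski open set, so every matrix is available. In particular, we can approximate the projective maps $z\mapsto z/2+b$, with $b$ in a fine finite net of $\overline{D_1}$. We can also approximate finitely many maps whose images of $D_1$ cover $\PP^{k-1}$, and any vector. This gives (U1).
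\end{proof}

\subsection{From zeros to poles}
Let $N\subset\HH$ be a connected open set on which (B2) holds and $c$ is holomorphic. A \emph{cap} is a vertex of degree one that carries $c$ in place of $u$. In the rest of this section graphs and fragments may have caps. By \eqref{eq:tail}, their tensors are limits of multiples of tensors of ordinary fragments.

If $v:N\to\C^k$ is the vector of a $1$-fragment and $(v,c)$ is not identically zero, we call the meromorphic map $\hat v:=v/(v,c)$ a \emph{normalised vector}.

\begin{lemma}\label{lem:pole}
Let $h_0\in\ZZ$ be balanced. Then every neighbourhood of $h_0$ contains a point outside $\Sigma$ at which some normalised vector has a pole.
\end{lemma}
\begin{proof}
We first record what happens at $h_0$. Replace the caps of a graph by long paths and use (B1), \eqref{eq:tail} and \eqref{eq:path}. This shows that:
\begin{equation}\label{eq:ath0}
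\parbox{0.85\textwidth}{at $h_0$, every graph with caps has nonzero partition function, and cutting an edge and capping both ends changes its modulus by a uniformly bounded factor in either direction.}
\end{equation}
Take an arbitrarily small connected neighbourhood $N$ of $h_0$ such that every irreducible component of $\Sigma\cap N$ contains $h_0$. Then
\begin{equation}\label{eq:components}
\text{a hypersurface of $N$ that lies in $\Sigma$ and misses $h_0$ is empty.}
\end{equation}
Suppose that no normalised vector has a pole in $N\setminus\Sigma$. By \eqref{eq:ath0} and \eqref{eq:components}, all normalised vectors are then holomorphic on $N$.

We claim that they are locally uniformly bounded. Given $v$, put $v'=T(c)M^jv$. Then
\[
T(c)M^j\hat v=(\hat v,w_j)\,\widehat{v'} .
\]
The left-hand side does not vanish outside $\Sigma$, so $(\hat v,w_j)$ has no zeros there. By \eqref{eq:ath0} and \eqref{eq:components} it has no zeros in $N$. By (G3) and Lemma \ref{lem:montel}, every sequence of normalised vectors has a subsequence along which $\hat v/(\hat v,w_j)$ converges on $N\setminus\Sigma$, for some $j$. Pairing with $c$ shows that $1/(\hat v,w_j)$ converges too. If its limit were zero, it would tend to zero at $h_0$ by Lemma \ref{lem:max}, contradicting \eqref{eq:ath0}. So the limit is zero-free and $\hat v$ converges on $N\setminus\Sigma$. The claim now follows from Lemma \ref{lem:max}.

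Thus on each compact subset of $N$ there is a constant $C$ with $\|v\|\leq C|(v,c)|$ for all $v$. Take a graph with caps and open one of its edges, which gives a $2$-fragment with matrix $F$. Both $Fw_j$ and $F^Tc$ are vectors of $1$-fragments, so
\[
\|Fw_j\|\leq C|(F^Tc,w_j)|\leq C^2\|w_j\|\,|(c,Fc)|.
\]
Outside $\Sigma$ the $w_j$ span $\C^k$. So the ratios $\tr F/(c,Fc)$ are locally uniformly bounded on $N\setminus\Sigma$. By \eqref{eq:ath0} and \eqref{eq:components} they are holomorphic on $N$, and by Lemma \ref{lem:max} they are equicontinuous. At $h_0$ they are uniformly bounded away from zero. Hence there is a neighbourhood of $h_0$ on which none of them vanishes.

Cutting the edges of $G\in\G_\Delta$ one at a time expresses $p(G)$ as a product of such ratios and of factors $h^d(c,\ldots,c)$. The latter are nonzero near $h_0$ by \eqref{eq:ath0}. So $h_0\notin\ZZ$, a contradiction.
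\end{proof}

\subsection{A proof of Theorem \ref{thm:universal}}
Theorem \ref{thm:universal} follows from Lemma \ref{lem:pole} and the next lemma, which does not assume (B1).

\begin{lemma}\label{lem:poleuniversal}
If a normalised vector has a pole in $N\setminus\Sigma$, then $N$ contains a universal model.
\end{lemma}
\begin{proof}
Let $H\subset N\setminus\Sigma$ be the polar hypersurface of a normalised vector $y=\hat v$. Near a point $h_1$ in an open dense subset of $H$, we can choose coordinates $(t,s)$ such that the zero set of $(v,c)$ is $H=\{t=0\}$ and the following holds. Each coordinate $y_i=(y,e_i)$ is either identically zero or of the form $t^{-d_i}\gamma_i(t,s)$, with $\gamma_i$ holomorphic and zero-free. We have $y_1=1$, and $d_i>0$ for some $i$. Put
\[
\sigma:=\max_{i:\,d_i>0}|\mu_i(h_1)|^{1/d_i}<1,
\]
and let $I$ be the set of indices that attain this maximum.

Let $s$ vary only in such a way that $M(0,s)=M(h_1)$, and put $t=\sigma^j\zeta$. Then $\mu_i(t,s)^j/\mu_i(h_1)^j\to1$. Along a subsequence of $j$, and locally uniformly for $\zeta\neq0$, we therefore have
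\begin{equation}\label{eq:rescale}
(\lambda^{-j}M^jy)(\sigma^j\zeta,s)\ \longrightarrow\ e_1+\sum_{i\in I}\kappa_i\gamma_i(0,s)\,\zeta^{-d_i}e_i ,
\end{equation}
where the $\kappa_i$ are constants of modulus one.

\medskip
\noindent\emph{Step 1: we may assume that $h_1$ is generic.}
If the projection $h\mapsto M$ is a submersion at a smooth point of some polar hypersurface, then we can choose $h_1$ on that hypersurface with $M(h_1)$ anywhere in an open set. So we can choose it generic. Suppose that there is no such point. Then every polar hypersurface is locally invariant under changing the tensors other than $M$. We will derive a contradiction.

In this case we can take $t$ to depend on $M$ only, and let $T$ vary in \eqref{eq:rescale}. Let $w=(M/\lambda)^lT(c)^ac$, where $a\in\{1,2\}$ and $0\leq l<k$. Every zero of $(M^jy,w)$ with $t\neq0$ is a pole of the normalised vector belonging to $T(c)^aM^{l+j}v$. So these zeros, as points in the $\zeta$-plane, do not depend on $T$, and neither do their multiplicities. By Hurwitz's theorem the same is true for the zeros of
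\[
1+\sum_{i\in I}\kappa_i\gamma_i(0,s)\,\mu_i^l\,\frac{(T(c)^ac,e_i)}{(T(c)^ac,e_1)}\,\zeta^{-d_i}.
\]
This is a polynomial in $1/\zeta$ with constant term $1$, so its coefficients do not depend on $T$. The $\mu_i$ are distinct. Varying $l$ and inverting a Vandermonde matrix shows that each term of the sum is independent of $T$. Divide the terms for $a=2$ and $a=1$. For $i\in I$ we find that
\[
\frac{t_{111}\sum_bt_{1ib}t_{11b}}{t_{11i}\sum_bt_{11b}^2}
\]
is independent of $T$. But by (G1) its derivative with respect to $t_{1ii}$ is nonzero, a contradiction.

\medskip
\noindent\emph{Step 2: constructing $W_0$ and $W_1$.}
Since $h_1$ is generic, $I$ consists of a single index $i$. By \eqref{eq:rescale} and \eqref{eq:tail}, the following holds for every $x\in\operatorname{span}(e_1,e_i)$ whose two coordinates are nonzero:
\begin{equation}\label{eq:tune}
\parbox{0.85\textwidth}{there are models arbitrarily close to $h_1$ for which a multiple of the vector of an ordinary $1$-fragment is arbitrarily close to $x$.}
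\end{equation}

We now compute at $h_1$. By (G2), for each $l$ there is a unique $x_l\in\operatorname{span}(e_1,e_i)$ with
\[
T(x_l,e_1,e_1)=\mu_2^l,\qquad T(x_l,e_1,e_2)=1.
\]
The vectors $x_l$ converge, and by (G1) both coordinates of their limit are nonzero. In the basis $(e_a)$, the matrix
\[
F_{l,j}:=\lambda^{-2j}\mu_2^{-j}\,M^jT(x_l)M^j
\]
has entries $T(x_l,e_a,e_b)(\mu_a\mu_b/\mu_2)^j$. As $1>|\mu_2|>|\mu_a|$ for $a\geq3$, we get
\[
F_{l,\lfloor l/2\rfloor}\to W_0\quad\text{and}\quad F_{l,l}\to W_1\qquad\text{as }l\to\infty.
\]

By Lemma \ref{lem:criterion} and openness, $h_1$ together with $F_{l,\lfloor l/2\rfloor}$ and $F_{l,l}$ is universal for some large $l$. Fix this $l$ and apply \eqref{eq:tune} to $x_l$. We obtain models $h$ arbitrarily close to $h_1$ for which multiples of the matrices of two ordinary fragments are arbitrarily close to these two matrices. By openness again, such a model $h$ is universal without any extra matrices.
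\end{proof}

\section{Hardness of approximation}\label{sec:hard}
In this section we show that universal models have the properties stated in Theorem \ref{thm:main}(ii). With Theorem \ref{thm:universal}, this completes the proof. The use of a cover by contractions to reach exponential precision follows \cite{BGGS20}, and the search for a cancellation goes back to Goldberg and Jerrum \cite{GJ14}.

\subsection{Approximating tensors by fragments}
Fix a universal model $h$. Say that a fragment \emph{represents} a tensor with precision $m$ if a nonzero multiple of its tensor is within $2^{-m}$ of that tensor.

\begin{lemma}\label{lem:represent}
Every vector $y$ with $1\leq\|y\|\leq2$ is represented with precision $m$ by a fragment with $\Theta(m)$ vertices. If $h$ and $y$ have entries in $\Q[i]$, this fragment and its vector can be computed in polynomial time.

If $h$ has entries in $\Q[i]$, then we can also represent with precision $m$, in time polynomial in $m$, any fixed matrix with algebraic entries and the tensor $f_1^{\otimes3}+f_2^{\otimes3}$. Here $f_1,f_2$ are the first two standard basis vectors.
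\end{lemma}
\begin{proof}
By (U1) we can write $[y]=F'_bz_0$ with $z_0\in D_1$, and successively $z_{j-1}=F_{a_j}z_j$ with $z_j\in D_1$. Let $z_*\in D_1$ be the fragment vector in (U1). Then $F_{a_1}\cdots F_{a_j}z_*$ is within $2(2/3)^j$ of $z_0$. So the chain of fragments with vector $F'_bF_{a_1}\cdots F_{a_j}z_*$ has the required precision for a suitable $j=\Theta(m)$. All steps can be carried out in exact arithmetic.

The image of the map in (U2) contains a nonempty Zariski open subset $O$ of $\mathrm{GL}_k$. Every $g\in\mathrm{GL}_k$ is a product of two elements of $O$, because $O$ meets $gO^{-1}$. If $g$ is algebraic, the vectors that realise this product can be chosen algebraic. Representing these vectors gives a representation of $g$. A singular matrix has the form $g\diag(1,\ldots,1,0,\ldots,0)g'$ with $g,g'$ invertible, and its middle factor is approximated by powers of $\diag(1,\ldots,1,\frac12,\ldots,\frac12)$.

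Finally, a binary cubic with nonzero discriminant is equivalent to $y_1^3+y_2^3$. So by (U3), applying a fixed algebraic matrix of rank two to each leg of $T$ gives $f_1^{\otimes3}+f_2^{\otimes3}$.
\end{proof}

\subsection{A proof of Theorem \ref{thm:main}(ii)}
\noindent{\bf Failure of estimability}
Fix a nonzero fragment vector $w$, a unit vector $y$ with $(y,w)=0$, and a fragment vector $w'$ with $(y,w')\neq0$. Apply Lemma \ref{lem:represent}, with precision $2m$, to perturbations of $y$ of size about $2^{-m}$. We get fragments with $\Theta(m)$ vertices whose vectors $v_m$ satisfy
\[
|(v_m,w)|=\Theta(2^{-m}\|v_m\|),\qquad|(v_m,w')|=\Theta(\|v_m\|).
\]
These are the partition functions of two graphs that differ in a bounded number of vertices. Their normalised partition functions stay a positive distance apart. Passing to a locally convergent subsequence and interleaving the two graphs shows that $n(\cdot)(h)$ is not estimable.

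\medskip
\noindent{\bf Multiplicative approximation}
From now on $h$ has entries in $\Q[i]$. Computing the number $i(H)$ of independent sets of a graph $H$ of maximum degree three is \#P-hard \cite{G00}. By telescoping, it suffices to compute
\[
\rho:=\frac{i(H)}{i(H-v)}-1\in[0,1]
\]
for a given vertex $v$. If $H$ has $q$ vertices, then $\rho$ has denominator at most $2^q$. We may assume that $q$ is large.

Put $f_1^{\otimes3}+f_2^{\otimes3}$ on the vertices of $H$ and $f_1f_1^T+f_1f_2^T+f_2f_1^T$ on its edges. Use one more copy of the first tensor to give $v$ an extra half-edge, and close all unused legs with $f_1+f_2$. The resulting vector is $i(H-v)(f_1+\rho f_2)$. Representing all these tensors with precision a large multiple of $q$, we construct in polynomial time a $1$-fragment $F$ that represents $f_1+\rho f_2$ with precision $10q$. Let $v_F$ be its vector.

Let $x\in[0,1]$ be an odd multiple of $2^{-4q}$, so that $|x-\rho|\geq2^{-5q}$. Join $F$ to a fragment that represents $xf_1-f_2$ with precision $10q$. The resulting graph has nonzero partition function. The scalar factor of the second fragment is known. So an approximation within a factor $2$ gives $\kappa|x-\rho|$ within a factor $3$, where $\kappa>0$ does not depend on $x$.

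Suppose that $\rho$ is known to lie in an interval of length $\ell\geq2^{-3q}$. Query a bounded number of such points $x$, chosen so that every point of the interval is within $\ell/100$ of one of them. The point with the smallest answer is within $9\ell/100$ of $\rho$. So the interval shrinks by a factor $5$. After $O(q)$ rounds its length is less than $2^{-2q}$, which determines $\rho$. This proves \#P-hardness.

\medskip
\noindent{\bf Additive approximation}
Suppose that $n(G)(h)$ can be computed within $\eta$ in polynomial time whenever $p(G)(h)\neq0$, where $\eta$ is a sufficiently small constant depending on $h$. We show that the value of $\rho$ then has a certificate that can be checked in polynomial time. The same then holds for $i(H)$, so that $\mathrm{P}^{\#\mathrm{P}}=\mathrm{NP}$.

Let $m=\max\{|V(F)|,100q\}$. Fix a fragment vector $y_0$ close to a multiple of $f_1$, so that $|(v_F,y_0)|=\Theta(\|v_F\|)$. A certificate consists of a fraction $x\in[0,1]$ with denominator at most $2^q$ and a chain as in Lemma \ref{lem:represent} with $O(m)$ vertices. The verifier computes the vector $y$ of this chain and checks that it represents $xf_1-f_2$ with precision $5q$. It then estimates
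\[
\Lambda:=\ln\frac{|(v_F,y)|}{\|y\|}-\ln|(v_F,y_0)|
\]
by two calls to the algorithm, stopping them at the time bound, and accepts if the estimate is at most $-m/2$. Both graphs have $O(m)$ vertices. So for small $\eta$ the error is at most $m/5$, provided that $(v_F,y)\neq0$.

If $x=\rho$, then Lemma \ref{lem:represent} supplies such a chain with $|(v_F,y)|=\Theta(e^{-m}\|v_F\|\|y\|)$, and the verifier accepts. Conversely, suppose that it accepts. Then $(v_F,y)=0$ or $\Lambda\leq-3m/10$. In both cases $|x-\rho|<2^{-2q}$, so $x=\rho$. This finishes the proof of Theorem \ref{thm:main}. \qed

\section{Concluding remarks}\label{sec:remarks}
We have shown that near a balanced model, the zeros determine both the estimability and the approximability of the normalised partition function. The following questions remain open.
\begin{itemize}
\item Is there a fully polynomial time approximation scheme for $p(G)(h)$ in case (i) of Theorem \ref{thm:main}? The exponent in Lemma \ref{lem:local} degenerates as the density of cut edges tends to zero. This does not affect $n(G)(h)$, but it prevents us from getting a multiplicative approximation.
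\item Does Theorem \ref{thm:main}(i) hold on every component of $\HH\setminus\ZZ$? We used a balanced model in the component to bound the ratios in Lemma \ref{lem:ratios}. For the independence polynomial, the complement of the zero locus is conjectured to be connected \cite{BBGPR21}.
\end{itemize}

\end{document}
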